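\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Jacobi polynomials and Selberg integrals on several intervals]
{Multivariable Jacobi polynomials and Selberg integrals on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct ``classical'' symmetric orthogonal polynomials on $E^n$, where $E$ is any real set that is the inverse image of an interval under a polynomial of degree $N$. For $N=1$ they are the $BC_n$ Jacobi polynomials, and for $N=2$, $n=1$ they are the big $-1$ Jacobi polynomials. They are triangular in the dominance order and pairwise orthogonal, their norms are products of gamma functions, and they are the joint eigenfunctions of commuting operators of Dunkl type. The first norm is a Selberg integral on $N$ intervals, which we extend to an arbitrary finite union of intervals. The proofs rest on a normal form that reduces every such $E$ to a root of unity limit of the multivariable big $q$-Jacobi polynomials.
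\end{abstract}

\maketitle

\section{Introduction}

Vinet and Zhedanov \cite{VZ} obtained the big $-1$ Jacobi polynomials by letting $q\to-1$ in the big $q$-Jacobi polynomials. This family is ``classical'' in that it diagonalizes a first order differential operator containing the reflection $f(x)\mapsto f(-x)$. Unlike the usual classical families it lives on two intervals, $[-1,-c]\cup[c,1]$, with the weight
\begin{equation}\label{w1}
w(x)=|(x+1)(x-c)|\,(1-x^2)^{(\alpha-1)/2}(x^2-c^2)^{(\beta-1)/2}.
\end{equation}

On one interval, the Jacobi polynomials are the case $n=1$ of the $BC_n$ Jacobi polynomials of Heckman and Opdam \cite{HS}. That theory has three basic properties. Orthogonalization along a \emph{partial} order produces a fully orthogonal basis. The norms are products of gamma functions, the first being Selberg's integral \cite{FW}. The basis diagonalizes a commutative algebra of differential operators. One would expect all this to be lost when the interval has gaps, because even for $n=1$ weights with more than two singular points generally lead to equations of Painlev\'e type \cite{Mag}.

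In this paper we show that all three properties hold, in any number of variables, on sets with any number of gaps. Let $T(x)=\tau x^N+\cdots$ be a real polynomial of degree $N$ whose complex inverse image $E=T^{-1}([0,1])$ is real. Then $E$ consists of $N$ bands, each mapped monotonically onto $[0,1]$, in alternating directions. Such sets approximate every finite union of intervals \cite{Tot}. There are $N-1$ bounded gaps, which may reduce to points, and we count the exterior of $[\min E,\max E]$ as one more gap. Choose one endpoint $\xi_j$ of each gap and put $Q(x)=\pm\prod_{j=1}^N(x-\xi_j)$. Let $N_0$ and $N_1$ be the numbers of $\xi_j$ at which $T=0$ and $T=1$. For $a,b>0$ and $k\ge0$ consider on $E^n$ the weight
\begin{equation}\label{W}
W(x)=\prod_{i<j}(x_i-x_j)^2\,|T(x_i)-T(x_j)|^{2k}\prod_{i=1}^n|Q(x_i)|\,T(x_i)^{a-1}\bigl(1-T(x_i)\bigr)^{b-1}.
\end{equation}
For partitions with at most $n$ parts write $\mu\le\lambda$ if $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. Let $s_\lambda$ be the Schur polynomials, and define $P_\lambda$ by
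\begin{equation}\label{P}
P_\lambda\in s_\lambda+\operatorname{span}\{s_\mu:\mu<\lambda\},\qquad \langle P_\lambda,s_\mu\rangle=0\quad(\mu<\lambda),
\end{equation}
where $\langle f,g\rangle=\int_{E^n}fg\,W\,dx$.

We prove that $P_\lambda$ and $P_\mu$ are orthogonal even when $\lambda$ and $\mu$ are incomparable, and we find all the norms (Theorem \ref{main}). In particular $\int_{E^n}W\,dx$ equals an explicit constant, independent of $a,b,k$, times
\begin{equation}\label{G}
\mathcal G_n=n!\prod_{\ell=0}^{n-1}
\frac{\Gamma\bigl(a+\ell k+\fl{\frac{\ell+N_0}N}\bigr)\,\Gamma\bigl(b+\ell k+\fl{\frac{\ell+N_1}N}\bigr)\,\Gamma\bigl(1+(\ell+1)k+\fl{\frac \ell N}\bigr)}
{\Gamma\bigl(a+b+(n+\ell-1)k+\fl{\frac{n+\ell}N}\bigr)\,\Gamma(1+k)}.
\end{equation}
The $P_\lambda$ are the joint eigenfunctions of commuting operators of Dunkl type, with simple joint spectrum (Theorem \ref{ops}). The integral evaluation extends to every finite union of intervals (Theorem \ref{any}).

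For $N=1$ we recover the Heckman--Opdam polynomials and Selberg's integral. For $N=2$ we obtain big $-1$ Jacobi polynomials in $n$ variables. In general the family has $N+2$ continuous parameters up to an affine change of $x$, whereas the Koornwinder polynomials \cite{K} have six. The reason is a normal form (Lemma \ref{normal}), which is the main new ingredient: after a linear change of basis that preserves degrees, the scalar product no longer depends on the shape of $E$. We do not claim that \eqref{W} exhausts the weights with the three properties.

Orthogonal polynomials in one variable on polynomial inverse images were studied by Geronimo and Van Assche \cite{GVA}. Passing from a scalar weight to a matrix weight through a polynomial is standard \cite{DVA}, and for the quadratic map behind \eqref{w1} see \cite{VZ,DVZ,CG}. The two-variable $-1$ Jacobi polynomials of \cite{GLVZ} are of a different kind, being products of one-variable polynomials. The idea of sending both $q$ and $t$ to a root of unity, and of reading a polynomial in $x$ as an $N$-component function of $x^N$, is due to Uglov \cite{U}, who treated Macdonald polynomials on the circle. After the substitution $y=T(x)$ our integral becomes a multicomponent Selberg integral on $[0,1]^n$. Integrals of that kind were considered by Baker and Forrester \cite{BF} and evaluated by Bershtein, Fateev and Litvinov \cite{BFL}, and the product \eqref{G} is of their type. We use without proof Stokman's theorems on the multivariable big $q$-Jacobi polynomials, van Diejen's difference operators, and the integrals of Selberg and Kadell. Each is stated where it is needed.

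\section{Multivariable big $q$-Jacobi polynomials at a root of unity}\label{limit}

Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\ell_i=\lambda_i+n-i$, so that $s_\lambda=\det(x_j^{\ell_i})/\Delta(x)$. Call a finite set of partitions \emph{closed} if it contains all $\mu\le\lambda$ whenever it contains $\lambda$. Conditions \eqref{P} determine $P_\lambda$ for any symmetric bilinear form that is nondegenerate on the span of the $s_\mu$ over every closed set.

Fix $0<c<1$ and positive integers $A,B,\kappa$. Let $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$ and $(q)_m=(q;q)_m$. The Jackson integral over $[-c,1]$, divided by $1-q$, is the functional
$$
J_q(x^p)=\frac{1-(-c)^{p+1}}{1-q^{p+1}}.
$$
For symmetric polynomials $f,g$ put
$$
\langle f,g\rangle_q=J_q^{\otimes n}\Bigl(fg\,\Delta(x)\prod_{i<j}\prod_{|l|<\kappa}(x_i-q^lx_j)\prod_i(qx_i;q)_{A-1}(-qx_i/c;q)_{B-1}\Bigr).
$$
For $0<q<1$ the polynomials $P^q_\lambda$ defined by \eqref{P} for this form are the multivariable big $q$-Jacobi polynomials with parameters $(q^{A-1},q^{B-1},1,c)$ and $t=q^\kappa$. Stokman proved that they are pairwise orthogonal \cite{S1} and computed their norms \cite[Section 7]{S2}. With $m_i=\lambda_i+\kappa(n-i)$, his formula for $t=q^\kappa$ can be written
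\begin{equation}\label{qnorm}
\langle P^q_\lambda,P^q_\lambda\rangle_q=n!\,q^{-\kappa(\kappa-1)\binom n2}\prod_ih_{m_i}\prod_{i<j}\theta(m_i-m_j)\,\theta(m_i+m_j+A+B-1).
\end{equation}
Here
$$
\theta(M)=\frac{(q)_{M+\kappa-1}(q)_{M-\kappa}}{(q)_M(q)_{M-1}},
$$
and $h_m$ is the squared norm of the monic polynomial of degree $m$ in one variable:
$$
h_m=c^mq^{\binom m2}(-c;q)_{A+m}(-q/c;q)_{B+m-1}
\frac{(q)_m(q)_{A+m-1}(q)_{B+m-1}(q)_{A+B+m-2}}{(q)_{A+B+2m-1}(q)_{A+B+2m-2}}.
$$
The case $\lambda=0$ is the Askey--Evans integral \cite{A,E}. These identities are rational in $q$, so they also hold in a punctured neighbourhood of a root of unity.

We describe the limit with the following notion. A \emph{pair} $(T,Q)$ consists of complex polynomials of degree $N$ such that $Q$ has simple zeros, $N_0$ of them in $T^{-1}(0)$ and the other $N_1=N-N_0$ in $T^{-1}(1)$. For $F,G\in\C[x_1,\dots,x_n]$ set
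$$
[F,G](y)=\sum_{T(x_1)=y_1,\ \dots,\ T(x_n)=y_n}F(x)G(x)\prod_i\frac{Q(x_i)}{T'(x_i)}.
$$
This is a polynomial in $y$, by \eqref{res} below. It is bilinear over $\C[y_1,\dots,y_n]$, where $y_i$ acts as $T(x_i)$. The pair defines a form on symmetric polynomials,
\begin{equation}\label{form}
\langle f,g\rangle=\int_{[0,1]^n}[\Delta f,\Delta g]\,d\sigma,\qquad
d\sigma=|\Delta(y)|^{2k}\prod_iy_i^{a-1}(1-y_i)^{b-1}dy_i.
\end{equation}

For the rest of this section, $a,b,k$ are positive integers and $|N_0-N_1|\le1$. Put $\omega=e^{2\pi i/N}$, $q=\omega e^{-\epsilon}$, $\eta=1-q^N$ and
\begin{equation}\label{par}
A=N(a-1)+N_0+1,\qquad B=N(b-1)+N_1+1,\qquad \kappa=Nk+1,
\end{equation}
and let $\epsilon\to0$. With $\rho=1-(-c)^N$ and $\tilde\rho=1-(-c)^{-N}$, introduce the pair
$$
T_*(x)=\frac{1-x^N}{\rho},\qquad Q_*(x)=-(\omega x;\omega)_{N_0}(-\omega x/c;\omega)_{N_1}.
$$
The quotient $\eta/(1-q^{p+1})$ tends to $N/(p+1)$ if $N$ divides $p+1$, and to $0$ otherwise. Checking on monomials, we get
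$$
\eta J_q(f)\to-\int_0^1\sum_{T_*(x)=y}\frac{f(x)}{T_*'(x)}\,dy.
$$
Since $(z;\omega)_N=1-z^N$, we also have
\begin{gather*}
(qx;q)_{A-1}(-qx/c;q)_{B-1}\to-Q_*\,(\rho T_*)^{a-1}\bigl(\tilde\rho(1-T_*)\bigr)^{b-1},\\
\prod_{|l|<\kappa}(x_i-q^lx_j)\to(x_i-x_j)\,\rho^{2k}\bigl(T_*(x_i)-T_*(x_j)\bigr)^{2k}.
\end{gather*}
Hence, if $\langle\,,\rangle_*$ denotes the form \eqref{form} of $(T_*,Q_*)$,
\begin{equation}\label{limform}
\eta^n\langle f,g\rangle_q\to\mathcal C\,\langle f,g\rangle_*,\qquad \mathcal C=\rho^{n(a-1)+kn(n-1)}\tilde\rho^{\,n(b-1)}.
\end{equation}

Consider next the limit of \eqref{qnorm}. Write
\begin{equation}\label{prz}
\ell_i=Np_i+r_i\quad(0\le r_i<N),\qquad z_i=p_i+k(n-i),
\end{equation}
so that $m_i=Nz_i+r_i$. For $0\le r<N$ let $\chi_0=\chi_0(r)=\fl{(r+N_0)/N}$ and $\chi_1=\chi_1(r)=\fl{(r+N_1)/N}$. Because $|N_0-N_1|\le1$, these two numbers are $\fl{2r/N}$ and $\fl{(2r+1)/N}$ in some order. Define
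\begin{gather*}
H_r(z)=2^{\chi_0+\chi_1}\frac{\Gamma(z+1)\,\Gamma(z+a+\chi_0)\,\Gamma(z+b+\chi_1)\,\Gamma(z+a+b)}{\Gamma(2z+a+b+\chi_0)\,\Gamma(2z+a+b+\chi_1)},\\
\Theta(d,s)=\frac{\Gamma\bigl(\fl{\frac dN}+1+s+k\bigr)\,\Gamma\bigl(\fl{\frac{d-1}N}+1+s-k\bigr)}{\Gamma\bigl(\fl{\frac dN}+1+s\bigr)\,\Gamma\bigl(\fl{\frac{d-1}N}+1+s\bigr)}.
\end{gather*}
We use the asymptotic formula
\begin{equation}\label{fact}
(q)_{Nj+r}\sim(N\eta)^j\,j!\,(\omega;\omega)_r\qquad(0\le r<N).
\end{equation}
It gives at once $\theta(d+Ns)\to\Theta(d,s)$ for the arguments occurring in \eqref{qnorm}.

In $h_{Nz+r}$ the values of $j$ are $z$, $z+a-1+\chi_0$, $z+b-1+\chi_1$, $z+a+b-1$ in the numerator, and $2z+a+b-1+\chi_0$, $2z+a+b-1+\chi_1$ in the denominator. The remainders depend only on $r$, and the total power of $N\eta$ is $-1$. The other factors of $h_{Nz+r}$ have a nonzero limit. That limit is multiplied by $\rho$, by $\tilde\rho$, or by $-(-c)^N\rho\tilde\rho=\rho^2$ when $a$, $b$ or $z$ increases by one. Therefore
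\begin{equation}\label{limh}
\eta\,h_{Nz+r}\to\gamma_r^*\,\rho^{a-1+2z}\tilde\rho^{\,b-1}H_r(z),
\end{equation}
with constants $\gamma_r^*\ne0$ independent of $a,b,z$. The power of $q$ in \eqref{qnorm} tends to $1$, and $A+B-1=N(a+b-1)+1$. We conclude that
\begin{equation}\label{limnorm}
\eta^n\langle P^q_\lambda,P^q_\lambda\rangle_q\to\mathcal C\,\mathcal N_\lambda\prod_i\gamma^*_{r_i}\rho^{2p_i},
\end{equation}
where
\begin{equation}\label{N}
\mathcal N_\lambda=n!\prod_iH_{r_i}(z_i)\prod_{i<j}\Theta\bigl(\ell_i-\ell_j,\,k(j-i)\bigr)\,\Theta\bigl(\ell_i+\ell_j+1,\,a+b-1+k(2n-i-j)\bigr).
\end{equation}

For $N\ge3$ the set $T_*^{-1}([0,1])$ is not real, so the limit by itself gives no weight on the real line. The next section provides the link.

\section{Polynomial mappings and a normal form}

Call a pair \emph{regular} if, for the bracket in one variable, the determinants
\begin{equation}\label{gam}
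\det\Bigl(\int_0^1[x^r,x^s](y)\,dy\Bigr)_{0\le r,s<j}=\gamma_0\gamma_1\cdots\gamma_{j-1},\qquad 1\le j\le N,
\end{equation}
are nonzero. This defines $\gamma_0,\dots,\gamma_{N-1}$. The pair $(T_*,Q_*)$ is regular, with $\gamma_r=\gamma_r^*$. To see this, take $n=1$ and $a=b=1$. The Hankel determinant of order $j$ of $\langle\,,\rangle_q$ is $h_0\cdots h_{j-1}$, and $H_r(0)=1$, so the claim follows from \eqref{limform} and \eqref{limh}.

\begin{lemma}\label{normal}
For a regular pair, $|N_0-N_1|\le1$, and there are polynomials $f_r=\pm\gamma_r^{-1/2}x^r+\cdots$, $0\le r<N$, such that
\begin{equation}\label{nf}
[f_r,f_s](y)=\delta_{rs}+\varsigma\,(2y-1)\,\delta_{r+s,N-1}.
\end{equation}
Here $\varsigma=1$ for even $N$, and $\varsigma=N_0-N_1$ for odd $N$.
\end{lemma}

\begin{proof}
Integration over a large circle gives
\begin{equation}\label{res}
[f,g](y)=\frac1{2\pi i}\oint\frac{Qfg}{T-y}\,dx=\sum_{j\ge0}\frac{y^j}{2\pi i}\oint\frac{Qfg}{T^{j+1}}\,dx.
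\end{equation}
Let $\deg f,\deg g<N$. Counting degrees, we see that the terms with $j\ge2$ vanish, and that the term $j=1$ vanishes if $\deg f+\deg g<N-1$. In particular $\int_0^1[f,g]\,dy=[f,g](\frac12)$. By regularity we can orthonormalize $1,x,\dots,x^{N-1}$ with respect to $[\,,](\frac12)$. In the resulting basis $f_r$ the matrix of the bracket is $I+(2y-1)K$, where $K$ is symmetric and
\begin{equation}\label{anti}
K_{rs}=0\quad\text{for }r+s<N-1.
\end{equation}

Let $\xi$ be a zero of $Q$ with $T(\xi)=0$. By \eqref{res}, the polynomial $f=T/(x-\xi)$ satisfies $[f,g](0)=0$ for all $g$. These $N_0$ polynomials are linearly independent, so $\dim\ker(I-K)\ge N_0$. In the same way the polynomials $(T-1)/(x-\xi)$ give $\dim\ker(I+K)\ge N_1$. As $N_0+N_1=N$, it follows that $K^2=I$ and $\operatorname{tr}K=N_0-N_1$.

The inverse of an invertible matrix with property \eqref{anti} has zero entries for $r+s>N-1$. Since $K^{-1}=K$, the matrix $K$ is antidiagonal. It is a symmetric involution, so its antidiagonal entries are $\pm1$. Its trace is $0$ for even $N$ and is the central entry for odd $N$. Changing the signs of some $f_r$ with $r>(N-1)/2$ makes all the antidiagonal entries equal to $\varsigma$.
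\end{proof}

Put $\phi_{Np+r}=T^pf_r$, a polynomial of degree $Np+r$, and
$$
S_\lambda=\det\bigl(\phi_{\ell_i}(x_j)\bigr)/\Delta(x).
$$
Expanding the determinant by multilinearity gives
\begin{equation}\label{S}
S_\lambda\in c_\lambda s_\lambda+\operatorname{span}\{s_\mu:\mu\subsetneq\lambda\},\qquad c_\lambda^{-2}=\prod_i\gamma_{r_i}\tau^{-2p_i},
\end{equation}
where $\tau$ is the leading coefficient of $T$. So the $S_\mu$ and the $s_\mu$ have the same span over each closed set. Moreover
$$
[\Delta S_\lambda,\Delta S_\mu](y)=\sum_{u,v\in\mathfrak S_n}\operatorname{sgn}(uv)\prod_j\bigl[\phi_{\ell_{u(j)}},\phi_{\ell'_{v(j)}}\bigr](y_j),\qquad \ell'_i=\mu_i+n-i.
$$
By \eqref{nf}, this symmetric polynomial in $y$ depends on the pair only through $N_0$ and $N_1$. We have thus shown that \emph{the Gram matrix $\langle S_\lambda,S_\mu\rangle$ is the same for all regular pairs with given $N_0,N_1$.}

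We also need to know how this matrix depends on the parameters. Selberg's integral \cite{FW} is
$$
\mathcal Z=\int d\sigma=\prod_{\ell=0}^{n-1}\frac{\Gamma(a+\ell k)\,\Gamma(b+\ell k)\,\Gamma(1+(\ell+1)k)}{\Gamma(a+b+(n+\ell-1)k)\,\Gamma(1+k)}.
$$
By Kadell's formula \cite{Kad}, for $k>0$ the Jack polynomial $\mathsf P_\mu$ with parameter $1/k$ satisfies
$$
\frac1{\mathcal Z}\int\mathsf P_\mu\,d\sigma=\mathsf P_\mu(1,\dots,1)\prod_{i}\prod_{j=0}^{\mu_i-1}\frac{a+(n-i)k+j}{a+b+(2n-i-1)k+j}.
$$
The Jack polynomials form a basis with coefficients rational in $k$. Hence \emph{$\langle S_\lambda,S_\mu\rangle/\mathcal Z$ is a rational function of $a,b,k$.}

\section{Orthogonality, norms and the Selberg integral}

Return to the real polynomials $T,Q$ of the introduction. Both $Q$ and $T'$ change sign from each band to the next. We fix the sign of $Q$ so that $Q/T'>0$ inside the bands. The substitution $y_i=T(x_i)$ then shows that the form \eqref{form} equals $\int_{E^n}fg\,W\,dx$, so it is positive definite. The pair is regular: $\gamma_r$ is the squared norm of the monic orthogonal polynomial of degree $r$ for the measure $|Q(x)|\,dx$ on $E$. By Lemma \ref{normal}, $|N_0-N_1|\le1$, so Section \ref{limit} applies with these $N_0,N_1$.

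We first simplify \eqref{N} for $\lambda=0$, as a meromorphic function of $a,b,k$. Put $G_j(d)=\Gamma(a+b+kd+\fl{(d+j)/N})$ and $\ell=\ell_i=n-i$. The two products over $j>i$ telescope:
\begin{gather*}
\prod_{d=1}^{\ell}\Theta(d,kd)=\frac{\Gamma(1+(\ell+1)k+\fl{\ell/N})}{\Gamma(1+k)\,\Gamma(1+\ell k+\fl{\ell/N})},\\
\prod_{d=\ell}^{2\ell-1}\Theta(d+1,a+b-1+kd)=\frac{G_0(2\ell)\,G_1(\ell-1)}{G_0(\ell)\,G_1(2\ell-1)}.
\end{gather*}
The factors of $H_{r_i}(z_i)$ that contain $a+b$ are $G_0(\ell)/(G_0(2\ell)G_1(2\ell))$, and
$$
\prod_{\ell=0}^{n-1}\frac{G_1(\ell-1)}{G_1(2\ell-1)\,G_1(2\ell)}=\prod_{\ell=0}^{n-1}\frac1{G_1(n+\ell-1)}.
$$
With $\mathcal G_n$ as in \eqref{G}, we obtain
\begin{equation}\label{N0}
\mathcal N_0=\mathcal G_n\prod_i2^{\chi_0(r_i)+\chi_1(r_i)}.
\end{equation}
The gamma functions in $\mathcal G_n$ and in $\mathcal Z$ have arguments that differ by integers, and so do those in $\mathcal N_\lambda$ and $\mathcal N_0$. Thus $\mathcal N_\lambda/\mathcal Z$ is rational in $a,b,k$.

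\begin{theorem}\label{main}
Let $a,b>0$ and $k\ge0$. For all partitions $\lambda,\mu$ with at most $n$ parts,
$$
\int_{E^n}P_\lambda P_\mu\,W\,dx=\delta_{\lambda\mu}\,\mathcal N_\lambda\prod_{i=1}^n\gamma_{r_i}\tau^{-2p_i},
$$
with the notation \eqref{prz}, \eqref{N} and \eqref{gam}.
\end{theorem}

\begin{proof}
Let $\hat P_\lambda=S_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}S_\mu$ be orthogonal to all $S_\mu$ with $\mu<\lambda$. By \eqref{S}, $\hat P_\lambda=c_\lambda P_\lambda$, and the theorem is equivalent to
\begin{equation}\label{univ}
\langle\hat P_\lambda,\hat P_\mu\rangle=\delta_{\lambda\mu}\,\mathcal N_\lambda.
\end{equation}
This is a statement about the Gram matrix $\langle S_\lambda,S_\mu\rangle$ alone. That matrix is the same for $(T,Q)$ and $(T_*,Q_*)$, and it is positive definite. So $\langle\,,\rangle_*$ is nondegenerate on the span over every closed set. Its polynomials $P^*_\lambda$ therefore exist, and it suffices to prove \eqref{univ} for $(T_*,Q_*)$.

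Suppose first that $a,b,k$ are positive integers. The coefficients of $P^q_\lambda$ solve the linear system \eqref{P}. By \eqref{limform}, this system, multiplied by $\eta^n/\mathcal C$, converges to the nonsingular system for $P_\lambda^*$. Hence
\begin{equation}\label{conv}
P^q_\lambda\to P^*_\lambda\qquad(\epsilon\to0).
\end{equation}
The orthogonality of the $P_\lambda^q$ passes to the limit. By \eqref{limnorm},
$$
\langle P^*_\lambda,P^*_\lambda\rangle_*=\mathcal N_\lambda\prod_i\gamma^*_{r_i}\rho^{2p_i}.
$$
Since $T_*$ has leading coefficient $-1/\rho$, this is \eqref{univ}.

By Cramer's rule the $u_{\lambda\mu}$ are rational in $a,b,k$. After division by $\mathcal Z$, both sides of \eqref{univ} are therefore rational in $a,b,k$. They agree at all triples of positive integers, so they agree for all $a,b,k>0$. The case $k=0$ follows by continuity.
\end{proof}

Taking $\lambda=\mu=0$ and using \eqref{N0}, we get the Selberg integral on $E$:
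\begin{equation}\label{selberg}
\int_{E^n}W\,dx=\nu_0\nu_1\cdots\nu_{n-1}\,\mathcal G_n,\qquad \nu_{Np+r}=2^{\chi_0(r)+\chi_1(r)}\gamma_r\,\tau^{-2p}.
\end{equation}
Comparing the coefficients of $y$ in \eqref{nf} and \eqref{res} gives
\begin{equation}\label{gg}
\gamma_r\gamma_{N-1-r}=\frac1{4\tau^4}.
\end{equation}
Also $\sum_{r=0}^{N-1}(\chi_0(r)+\chi_1(r))=N$. So for $n=Nm$ the integral is simply $|\tau|^{-Nm(m+1)}\mathcal G_n$.

\section{Commuting operators of Dunkl type}

By an operator of \emph{Dunkl type} we mean an element of the algebra generated by the derivatives $\partial_i=\partial/\partial x_i$ and the endomorphisms of $\C(x_1,\dots,x_n)$ that are linear over $\C(y_1,\dots,y_n)$, where $y_i=T(x_i)$. Its order is its degree in the derivatives. By Lagrange interpolation, such an endomorphism is a combination, with algebraic coefficients, of the substitutions that replace each $x_i$ by a root $\xi$ of $T(\xi)=T(x_i)$. For an even quadratic $T$ these substitutions are reflections. In the basis $\prod_if_{r_i}(x_i)$, the operators of Dunkl type are exactly the matrices of differential operators in $y$ with rational coefficients.

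Put $\zeta_i=2z_i+a+b$, with $z_i$ as in \eqref{prz}.

\begin{theorem}\label{ops}
Let $0\le r\le(N-1)/2$, and let $\varphi$ be a polynomial, assumed even if $2r=N-1$. There is an operator $L_{r,\varphi}$ of Dunkl type, of order at most $\deg\varphi$, such that for all $\lambda$
$$
L_{r,\varphi}P_\lambda=\Bigl(\sum_{i:\ r_i=r}\varphi(\zeta_i)+\sum_{i:\ r_i=N-1-r}\varphi(-\zeta_i)\Bigr)P_\lambda.
$$
These operators commute on symmetric polynomials, and their eigenvalues determine $\lambda$.
\end{theorem}

\begin{proof}
We start at the level of $q$. Let $\mathsf S_i$ be the shift $x_i\mapsto qx_i$, and let $\Lambda_i=q^{-m_i}+q^{m_i+A+B-1}$. For every symmetric polynomial $\Psi$ there is an operator $D_\Psi$ with
\begin{equation}\label{DPsi}
D_\Psi P^q_\lambda=\Psi(\Lambda_1,\dots,\Lambda_n)P^q_\lambda .
\end{equation}
It is a Laurent polynomial in the $\mathsf S_i$. Each coefficient is a Laurent polynomial in $x_1,\dots,x_n,q,q^A,q^B,q^\kappa$, divided by a product of factors $x_i-q^lx_j$ with $i\ne j$.

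Indeed, van Diejen \cite{vD} constructed $n$ difference operators for the Koornwinder polynomials in variables $Z_i$ with parameters $t_0,\dots,t_3,t$. Their eigenvalues are unitriangular combinations of the elementary symmetric functions of the numbers
$$
q^{-\lambda_i}t^{i-n}+t_0t_1t_2t_3\,q^{\lambda_i-1}t^{n-i}.
$$
Up to monomials in the parameters, their coefficients are sums of products of
$$
\frac{\prod_j(1-t_jZ)}{(1-Z^2)(1-qZ^2)}\quad(Z=Z_i^{\pm1}),\qquad \frac{1-tZ}{1-Z}\quad(Z=q^lZ_i^{\pm1}Z_j^{\pm1}).
$$
Put $Z_i=x_i/u$, $t=q^\kappa$ and $(t_0,t_1,t_2,t_3)=(uq^A,-uq^B/c,1/u,-c/u)$. As $u\to0$, the monic Koornwinder polynomials multiplied by $u^{|\lambda|}$ tend to $P^q_\lambda$ \cite{SK}. Each factor above has a limit of the stated form. Taking polynomials in the limiting operators gives \eqref{DPsi}.

Now let $a,b,k$ be positive integers, and use \eqref{par} with $q=\omega e^{-\epsilon}$. Put $\hat\Lambda_i=e^{\epsilon(A+B-1)/2}\Lambda_i$. If $r_i=r$ or $r_i=N-1-r$, then
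$$
\hat\Lambda_i=\omega^{-r}e^{\epsilon v_i}+\omega^{r+1}e^{-\epsilon v_i},\qquad v_i=\pm\frac N2\zeta_i+r-\frac{N-1}2,
$$
with the upper and lower sign respectively. The numbers $\Lambda^{(r)}=\omega^{-r}+\omega^{r+1}$, $0\le r\le(N-1)/2$, are distinct. If $2r<N-1$ we have $\hat\Lambda_i-\Lambda^{(r)}=(\omega^{-r}-\omega^{r+1})\epsilon v_i+O(\epsilon^2)$, and the constant in front is nonzero. If $2r=N-1$ we have $\hat\Lambda_i-\Lambda^{(r)}=\omega^{-r}\epsilon^2v_i^2+O(\epsilon^4)$.

Fix $d\ge0$. In the first case let $d'=d$. In the second take $d$ even and let $d'=d/2$. Define
$$
\psi(\Lambda)=\epsilon^{-d}(\Lambda-\Lambda^{(r)})^{d'}\prod_{r'\ne r}(\Lambda-\Lambda^{(r')})^{d+1},
$$
where $r'$ runs over $0\le r'\le(N-1)/2$. Then $\psi(\hat\Lambda_i)$ tends to a fixed nonzero multiple of $v_i^d$ if $r_i\in\{r,N-1-r\}$, and to $0$ otherwise.

Let $D$ be the operator \eqref{DPsi} with eigenvalues $\sum_i\psi(\hat\Lambda_i)$. We have $\mathsf S_i=R_i\exp(-\epsilon x_i\partial_i)$, where $R_i$ is the substitution $x_i\mapsto\omega x_i$. The coefficients of $\epsilon^dD$ are regular at $\epsilon=0$. So the constant term $L$ of the Laurent expansion of $D$ in $\epsilon$ is of Dunkl type for $T_*$ and has order at most $d$. Its coefficients are polynomial in $a,b,k$.

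On the span over a closed set, $D$ is diagonal in the basis $P^q_\mu$. The eigenvalues converge, and by \eqref{conv} the basis converges to the basis $P^*_\mu$. Hence $D$ converges on this span, necessarily to $L$. So $LP^*_\lambda$ is a fixed nonzero constant times $(\sum v_i^d)P^*_\lambda$, where the sum is over those $i$ with $r_i\in\{r,N-1-r\}$. Both sides are rational in $a,b,k$, so the identity holds for all $a,b>0$ and $k\ge0$. Linear combinations over $d\le\deg\varphi$ give $L_{r,\varphi}$ for the pair $(T_*,Q_*)$.

Finally, let $\mathcal T$ be the $\C(y_1,\dots,y_n)$-linear map that sends the basis $\prod_if_{r_i}(x_i)$ of $(T_*,Q_*)$ to that of $(T,Q)$. It preserves the class of operators of Dunkl type and their order. It sends $\Delta S_\mu$ of the first pair to $\Delta S_\mu$ of the second, so it sends $\Delta P^*_\lambda$ to a multiple of $\Delta P_\lambda$. Conjugation by $\Delta^{-1}\mathcal T\Delta$ gives the required operators.

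They commute because they are simultaneously diagonal. Since all $\zeta_i>0$, the eigenvalues determine the multiset of pairs $(r_i,\zeta_i)$. If $k>0$, the $\zeta_i$ decrease strictly with $i$, and we recover each $\ell_i$. If $k=0$, the pair $(r_i,\zeta_i)$ determines $\ell_i$ directly.
\end{proof}

In particular, for every $N\ge2$ the $P_\lambda$ satisfy a nontrivial eigenvalue equation of first order. For every $N$ they also satisfy one of second order, with eigenvalues $\sum_i\zeta_i^2$.

\section{Big $-1$ Jacobi polynomials in several variables}

Take $T=(1-x^2)/(1-c^2)$, $Q=(x+1)(c-x)$, $a=(\alpha+1)/2$ and $b=(\beta+1)/2$. Then $E=[-1,-c]\cup[c,1]$ and $N_0=N_1=1$. Up to a power of $1-c^2$, the weight \eqref{W} is
$$
\widetilde W(x)=\prod_{i<j}|x_i-x_j|^{2k+2}|x_i+x_j|^{2k}\prod_iw(x_i),
$$
with $w$ as in \eqref{w1}. One finds $\gamma_0=(1-c)(1-c^2)$, and then \eqref{gg} gives $\nu_\ell=(1-(-1)^\ell c)(1-c^2)^{\ell+1}$. So \eqref{selberg} becomes
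$$
\int_{E^n}\widetilde W\,dx=(1-c)^{\lceil n/2\rceil}(1+c)^{\fl{n/2}}(1-c^2)^{n(a+b-1)+(2k+1)\binom n2}\,\mathcal G_n .
$$

In this case $T_*=T$ and $Q_*$ is proportional to $Q$. Hence, for positive integers $a,b,k$, the $P_\lambda$ are themselves the limits \eqref{conv} as $q\to-1$. We use this to write the first order operator explicitly. By \cite{S1}, with $t=q^\kappa$, the $P_\lambda^q$ are eigenfunctions of $D=\sum_i\bigl[\Phi_i^+(\mathsf S_i-1)+\Phi_i^-(\mathsf S_i^{-1}-1)\bigr]$, where
\begin{gather*}
\Phi_i^+=\frac{(q^Ax_i-1)(q^Bx_i+c)}{qx_i^2}\prod_{j\ne i}\frac{t(tx_i-x_j)}{x_i-x_j},\\
\Phi_i^-=\frac{(x_i-1)(x_i+c)}{x_i^2}\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
\end{gather*}
The eigenvalues are $\sum_i[q^{A+B-1}t^{2n-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)]$.

Here $A=\alpha+1$, $B=\beta+1$ and $\kappa=2k+1$. At $\epsilon=0$ we have $\Phi_i^++\Phi_i^-=0$, and $\mathsf S_i^{\pm1}$ becomes the reflection $R_i$ in $x_i$. Therefore $D/\epsilon$ converges, and its limit is
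$$
L=\sum_i\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}\Bigl[g_1(x_i)\,\partial_iR_i+\Bigl(g_0(x_i)+\sum_{j\ne i}\frac{(2k+1)\,g_1(x_i)}{x_i+x_j}\Bigr)(R_i-1)\Bigr],
$$
with
$$
g_0(x)=\alpha+\beta+1+\frac{c\alpha-\beta}x+\frac c{x^2},\qquad g_1(x)=\frac{2(x-1)(x+c)}x.
$$
Expanding the eigenvalues in the same way, with $\varrho_i=\alpha+\beta+1+(4k+2)(n-i)$, we get
$$
LP_\lambda=\sum_i(-1)^{i-1}\bigl[(-1)^{\lambda_i}(2\lambda_i+\varrho_i)-\varrho_i\bigr]P_\lambda.
$$
By rationality this holds for all $\alpha,\beta>-1$ and $k\ge0$. For $n=1$, $L$ is the operator $L_0$ of \cite{VZ}.

\section{A Selberg integral on an arbitrary union of intervals}

The normal form has a weaker version for rational maps. It is enough to evaluate the integral without any restriction on the endpoints. Let $e_1<\dots<e_{2N}$ be arbitrary and $E=\bigcup_j[e_{2j-1},e_{2j}]$. Put
$$
U=\prod_{j\equiv0,1\ (\mathrm{mod}\ 4)}(x-e_j),\qquad V=\prod_{j\equiv2,3\ (\mathrm{mod}\ 4)}(x-e_j),\qquad C=U-V,\qquad T=\frac UC.
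$$
The polynomials $U,V$ are monic of degree $N$ and have opposite signs inside the bands. So $T=|U|/(|U|+|V|)$ on $E$. As $T$ has degree $N$, it maps each band monotonically onto $[0,1]$, in alternating directions. Choose $\xi_j$ and define $Q$, $N_0$, $N_1$ and $W$ as in the introduction. The values of $T$ at the endpoints of successive bounded gaps alternate, and $|N_0-N_1|\le1$. Let
$$
\mathcal R=\prod_{U(x)=0}|V(x)|,\qquad \mathcal D=\prod_{j=1}^N|C(\xi_j)|.
$$

\begin{theorem}\label{any}
For $n=Nm$, $a,b>0$ and $k\ge0$,
$$
\int_{E^n}W(x)\prod_i|C(x_i)|^{-2m-1}dx=\mathcal D^m\,\mathcal R^{-m(m+1)}\,\mathcal G_n .
$$
\end{theorem}

\begin{proof}
For $0\le r,s<N$ and $0<y<1$ put
$$
\Omega_{rs}(y)=\sum_{T(x)=y}\frac{x^r}C\,\frac{x^s}C\,\frac{|Q|}{|CT'|}=\pm\sum_{U=yC}\frac{x^{r+s}Q}{C^2(U'-yC')}.
$$
The overall sign is constant, because $Q$ and $T'$ change sign from band to band and $C$ does not. The last sum is minus the sum of the residues of $x^{r+s}Q/(C^2(U-yC))$ at infinity and at the zeros of $C$. In the identity
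$$
\frac1{U-yC}=\frac1U+\frac{yC}{U^2}+\frac{y^2C^2}{U^2(U-yC)},
$$
the third term contributes nothing to these residues. So $\Omega(y)$ is linear in $y$. It is also positive definite.

Since $U-yC$ is monic, the squared Vandermonde determinant of its roots is $\prod|U'-yC'|$. The product of $|C|$ over these roots is $\mathcal R$ for every $y$. Therefore
$$
\det\Omega(y)=\prod_{U=yC}\frac{|Q|}{C^2}=\mathcal D\,\mathcal R^{-2}\,y^{N_0}(1-y)^{N_1}.
$$
In a basis orthonormal for $\Omega(\frac12)$ we have $\Omega=I+(2y-1)K$ with $K$ real and symmetric. The determinant shows that $K$ has eigenvalues $1$ and $-1$, with multiplicities $N_0$ and $N_1$. So $K$ is orthogonally conjugate to the antidiagonal matrix of Lemma \ref{normal}. The span of the $x^r/C$, $r<N$, thus has a basis $f_r$ satisfying \eqref{nf}.

Let $F=\det\bigl(T(x_j)^pf_r(x_j)\bigr)$, with rows indexed by $0\le p<m$ and $0\le r<N$. By \eqref{nf}, the integral of $F^2$ against $\Delta^{-2}W\prod_i|C(x_i)|^{-1}$ is the entry $\langle S_0,S_0\rangle$ of the common Gram matrix of Section 3. All values with $|N_0-N_1|\le1$ occur for rescaled Chebyshev polynomials, so \eqref{univ} and \eqref{N0} apply. The entry is $\mathcal N_0=2^n\mathcal G_n$.

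It remains to compare $F$ with $\Delta$. The polynomials $x^rU^pC^{m-1-p}$ have determinant $\pm\mathcal R^{\binom m2}$ with respect to $1,x,\dots,x^{n-1}$. This follows by induction on $m$: those with $p\ge1$ are $U$ times the polynomials for $m-1$, and multiplication by $C^{m-1}$ modulo $U$ has determinant $\pm\mathcal R^{m-1}$. Hence
$$
\frac{\Delta(x)^2}{\prod_iC(x_i)^{2m}}=\mathcal R^{-m(m-1)}\bigl(\det\Omega(\tfrac12)\bigr)^mF^2=2^{-n}\,\mathcal D^m\,\mathcal R^{-m(m+1)}F^2 .
$$
Integration gives the result.
\end{proof}

\end{document}
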